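# A factorized series for the Koornwinder eigenfunction in every rank, and a proof of the Hoshino–Noumi–Shiraishi $B_2$ conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino, Noumi and Shiraishi wrote the asymptotically free eigenfunction of the Askey–Wilson operator as a fourfold sum of monomials with factorized coefficients, which terminates term by term at the polynomial eigenvalues. We prove such a formula for the Koornwinder operator of type $BC_n$, for every $n$ and all parameters. We also give, in every rank, a factorized formula for changing one of the four Askey–Wilson parameters. From it we deduce their two conjectures on type $B_2$.

## 1. Introduction

### Previous results

The main theorem of Hoshino, Noumi and Shiraishi [HNS, Theorem 1.2] concerns the formal eigenfunction $f_\lambda(x)=x^{-\lambda}(1+\cdots)$ of the Askey–Wilson operator, with $\lambda$ complex. It expresses $f_\lambda$ as a fourfold sum of monomials whose coefficients are products of $q$-shifted factorials. When $\lambda$ is a nonnegative integer, the terms vanish outside a polytope. In rank two, they conjectured a factorized series for the subfamily of type $B_2$ [HNS, Conjectures 6.1 and 6.2].

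The following is known in higher rank.

- In type $A$ there is a factorized series in every rank [NS, BFS].
- In type $BC_n$ the eigenfunctions exist and their analytic theory is developed [St]. For special discrete parameter values there are Baker–Akhiezer functions [Ch, Bi]. An explicit formula is known in the $q$-Toda limit of type $B_n$ [HOS]. For type $C$ there are conjectures [HS1].
- The fourfold formula has versions for Koornwinder polynomials with one row [HNS] or one column [HS1, HS2].
- For Koornwinder *polynomials* of any shape there are Okounkov's binomial formula [Ok], its explicit two-variable form [Ko], a branching rule [DE], connection coefficients [R1, R2] and tableau formulas [CGR]. These concern integral $\lambda$.

I know of no earlier factorized series for the eigenfunction with generic $\lambda$ and generic parameters in any rank $n\ge2$, and of no earlier proof of the $B_2$ conjectures.

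### What is new

1. **Theorem 1** extends the main theorem of [HNS] to all ranks. It writes $f_\lambda$, for generic $\lambda\in\mathbb C^n$, as an $n(2n+1)$-fold sum of monomials with factorized coefficients. At partitions the sum terminates term by term. For $n=1$ it has three summation indices instead of four.
2. **Theorem 2** is a factorized $n(n+1)/2$-fold expansion of $f_\lambda$ in the eigenfunctions with one parameter changed arbitrarily. It includes a branching rule from type $B_n$ to type $D_n$.
3. **Theorem 3** proves both $B_2$ conjectures.

At partitions, Theorem 1 is an expanded form of Okounkov's formula, and Theorem 2 evaluates connection coefficients studied by Rains. The work lies in finding forms that are valid for complex $\lambda$. The summation operator used for this is a discrete version of Okounkov's $q$-integral operator [Ok], and its use is modelled on Rains' interpolation kernel [R3]. We prove everything that we need about it. All series in $x$ are formal.

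## 2. Statement of results

### Notation

Fix $0<q<1$. Write $t=q^\tau$, and write the four Koornwinder parameters as $q^a,q^b,q^c,q^d$. Put $\mathbb N=\{0,1,\dots\}$ and
$$\alpha=\tfrac12(a+b+c+d-1),\qquad \rho_i=(n-i)\tau .$$
Adding a scalar to a vector or a list means adding it to each entry. "Generic" means outside a countable union of proper analytic subsets.

We use symmetric $q$-shifted factorials:
$$[u]=q^{-u/2}-q^{u/2},\qquad [u]_k=[u][u+1]\cdots[u+k-1],\qquad [u]_{-k}=\frac{(-1)^k}{[1-u]_k}.$$
Thus $(q^u;q)_k=q^{ku/2+k(k-1)/4}[u]_k$ and $[u]_k=(-1)^k[1-u-k]_k$. Several arguments, or a sign $\pm$, denote a product. For example, $[u\pm v]_{k\pm l}=[u+v]_{k+l}[u-v]_{k-l}$.

Koornwinder's operator is
$$\mathcal D=q^{-\alpha}t^{1-n}\sum_{i=1}^n\sum_{\sigma=\pm1}\frac{\prod_{u=a,b,c,d}(1-q^ux_i^\sigma)}{(1-x_i^{2\sigma})(1-qx_i^{2\sigma})}\prod_{j\ne i}\frac{(1-tx_i^\sigma x_j)(1-tx_i^\sigma/x_j)}{(1-x_i^\sigma x_j)(1-x_i^\sigma/x_j)}\,(T_{q,x_i}^\sigma-1).$$
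Its asymptotically free eigenfunction is the series
$$f_\lambda(x)=f_\lambda(x|a,b,c,d)\in x^{-\lambda}\,\mathbb C[[x_1/x_2,\dots,x_{n-1}/x_n,x_n]]$$
with leading coefficient $1$ that satisfies
$$\mathcal Df_\lambda=\varepsilon(\lambda)f_\lambda,\qquad \varepsilon(\lambda)=\sum_i[\lambda_i][\lambda_i+2\alpha+2\rho_i].$$

Since $\mathcal Dx^{-\lambda}=x^{-\lambda}(\varepsilon(\lambda)+\text{higher terms})$, the coefficients are determined recursively. The only divisions are by $\varepsilon(\lambda)-\varepsilon(\lambda-\beta)$ with $0\neq\beta\in\mathbb Z^n$. So the coefficients are rational in the $q^{\lambda_i}$. For generic parameters they are regular at each partition $\lambda$, and there $f_\lambda$ is the monic Koornwinder polynomial $P_\lambda$.

### The weights

For $\kappa\in\mathbb N^n$ and $\eta\in\mathbb C^n$, and for a vector $w$ of any length, put
$$Z(\kappa;\eta)=\prod_i\frac1{[2\eta_i]_{2\kappa_i}}\prod_{i<j}\frac{[\tau+\eta_i\pm\eta_j]_{\kappa_i\pm\kappa_j}}{[\eta_i\pm\eta_j]_{\kappa_i\pm\kappa_j}},\qquad M(w)=\prod_i[2w_i]\prod_{i<j}[w_i\pm w_j].$$

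Let $\eta\in\mathbb C^m$, $\kappa\in\mathbb N^m$ and $\nu\in\mathbb N^{m-1}$ with $\nu_j\le\kappa_j$. Put $\eta^-=(\eta_1,\dots,\eta_{m-1})-\tau/2$ and
$$\begin{aligned}
W(\kappa,\nu;\eta)={}&\frac{M(\eta^-+\nu)}{M(\eta^-)}\prod_{i\le m}\frac{[\eta_i+\eta_m]_{\kappa_i}}{[1+\eta_i-\eta_m]_{\kappa_i}}\prod_{j<m}\frac{[1-\tau+\eta_j-\eta_m]_{\nu_j}}{[\eta_j+\eta_m]_{\nu_j}}\\
&\times\prod_{i<j\le m}\frac{[1-\tau+\eta_i\pm\eta_j]_{\kappa_i\pm\kappa_j}}{[\tau+\eta_i\pm\eta_j]_{\kappa_i\pm\kappa_j}}
\prod_{\substack{i\le m\\ j<m}}\frac{[\eta_i+\eta_j]_{\kappa_i+\nu_j}\,[\tau+\eta_i-\eta_j]_{\kappa_i-\nu_j}}{[1-\tau+\eta_i+\eta_j]_{\kappa_i+\nu_j}\,[1+\eta_i-\eta_j]_{\kappa_i-\nu_j}},\\[2mm]
W_e(\kappa,\nu;\eta)={}&W(\kappa,\nu;\eta)\prod_{i\le m}\frac{[e+\eta_i-\eta_m]_{\kappa_i}}{[1-e+\eta_i+\eta_m]_{\kappa_i}}\prod_{j<m}\frac{[1-\tau-e+\eta_j+\eta_m]_{\nu_j}}{[e+\eta_j-\eta_m]_{\nu_j}}.
\end{aligned}\tag{2.1}$$

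A *pattern* $K$ is a sequence of rows $\kappa^{(m)}\in\mathbb N^m$, $1\le m\le n$, with $\kappa^{(m-1)}_j\le\kappa^{(m)}_j$. Its top row is $\kappa=\kappa^{(n)}$. With $\eta^{(m)}=(\eta_1,\dots,\eta_m)-(n-m)\tau/2$, set
$$W(K;\eta)=\prod_{m=1}^nW(\kappa^{(m)},\kappa^{(m-1)};\eta^{(m)}),\qquad W_e(K;\eta)=\prod_{m=1}^nW_{e-(n-m)\tau}(\kappa^{(m)},\kappa^{(m-1)};\eta^{(m)}).$$

Next let $\mu\in\mathbb C^n$, and let $\theta=(\theta_{im})_{1\le i<m\le n}$ have entries in $\mathbb N$. For $i\le m$ put
$$\mu_i^{(m)}=\mu_i-\sum_{l>m}\theta_{il},\qquad \mu_m^{(m-1)}=0,\qquad L_{im}=\mu_i^{(m)}-\mu_i^{(m-1)},$$
$$g_{im}=a+(m-i)\tau+\tfrac12\big(\mu_i^{(m)}+\mu_i^{(m-1)}-1\big).$$
Macdonald's tableau weight is
$$\psi(\theta;\mu)=\prod_{1\le i\le j<m\le n}\frac{\big[\mu_i^{(m-1)}-\mu_j^{(m-1)}+(j-i+1)\tau,\ \ 1+\mu_i^{(m-1)}-\mu_{j+1}^{(m)}+(j-i)\tau\big]_{\theta_{im}}}{\big[1+\mu_i^{(m-1)}-\mu_j^{(m-1)}+(j-i)\tau,\ \ \mu_i^{(m-1)}-\mu_{j+1}^{(m)}+(j-i+1)\tau\big]_{\theta_{im}}}.$$
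Summing over $\theta$ and over $r_{im},r'_{im}\in\mathbb N$ for $i\le m$, define
$$Q_\mu(x)=\sum_{\theta,r,r'}\psi(\theta;\mu)\prod_{i\le m}\frac{[-L_{im}]_{r_{im}}[-L_{im}]_{r'_{im}}}{[1]_{r_{im}}[1]_{r'_{im}}}\,q^{(r_{im}-r'_{im})g_{im}}\,x_m^{\,r_{im}+r'_{im}-L_{im}}.\tag{2.2}$$

### The theorems

In a sum over patterns $K$ with top row $\kappa$, we always write
$$\mu=\lambda-\kappa,\qquad p=\mu+\rho,\qquad \eta=\alpha+p .$$

**Theorem 1.** *For every $n\ge1$, all $a,b,c,d,\tau$, and generic $\lambda\in\mathbb C^n$,*
$$f_\lambda(x)=\sum_K\prod_{i=1}^n[1+p_i,\ p_i+a+b,\ p_i+a+c,\ p_i+a+d]_{\kappa_i}\;Z(\kappa;\eta)\,W(K;\eta)\,Q_\mu(x).\tag{2.3}$$
*With (2.2) inserted, this is an $n(2n+1)$-fold sum of monomials with factorized coefficients. Each monomial occurs finitely often.*

*If the parameters are generic and $\lambda$ is a partition, then every term is regular at $\lambda$ and the sum is $P_\lambda(x)$. Put $\lambda_i^{(m)}=\mu_i+\kappa_i^{(m)}$. A term then vanishes unless its indices lie in the bounded polytope*
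$$\mu_1\ge\dots\ge\mu_n\ge0,\qquad \lambda^{(m-1)}_j\ge\lambda^{(m)}_{j+1},\quad \mu_j^{(m-1)}\ge\mu_{j+1}^{(m)}\ \ (j<m),\qquad r_{im},r'_{im}\le L_{im}.\tag{2.4}$$

For $n=1$ the formula is elementary. With $\mu=\lambda-k$, it reads
$$f_\lambda=\sum_{k,r,r'\ge0}\frac{[1+\mu,\mu+a+b,\mu+a+c,\mu+a+d]_k}{[1,\,2\alpha+2\mu+k]_k}\,\frac{[-\mu]_r[-\mu]_{r'}}{[1]_r[1]_{r'}}\,q^{(r-r')(a+(\mu-1)/2)}x^{r+r'-\mu}.$$

**Theorem 2.** *For every $n\geq1$, all $a,b,c,d,e,\tau$, and generic $\lambda$,*
$$f_\lambda(x|a,b,c,d)=\sum_K\prod_{i=1}^n[1+p_i,\ p_i+a+b,\ p_i+a+c,\ p_i+b+c]_{\kappa_i}\;Z(\kappa;\eta)\,W_e(K;\eta)\,f_\mu(x|a,b,c,d-e).\tag{2.5}$$

To state the third theorem, let
$$E=\sum_{(i,j)=(1,2),(2,1)}\ \sum_{\sigma=\pm1}\frac{1-Tx_i^\sigma}{1-x_i^\sigma}\,\frac{(1-tx_i^\sigma x_j)(1-tx_i^\sigma/x_j)}{(1-x_i^\sigma x_j)(1-x_i^\sigma/x_j)}\,T_{q,x_i}^\sigma$$
be the Macdonald operator of type $B_2$. Put $s_1=tT^{1/2}q^{\lambda_1}$, $s_2=T^{1/2}q^{\lambda_2}$, $X=1/s_1$ and $Y=1/s_2$. Write $(z)_k=(z;q)_k$ and
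$$\gamma_k(z)=(q/t)^k\frac{(t,tz)_k}{(q,qz)_k}.$$
The series conjectured in [HNS] is
$$f^{B_2}=x^\lambda\!\!\sum_{j,\theta_1,\dots,\theta_4\ge0}\!\!H(j,\theta_2,\theta_3)\,\gamma_{\theta_1}(q^{\theta_3-\theta_2}X/Y)\,\gamma_{\theta_4}(q^{2j+\theta_2+\theta_3}TXY)\,\frac{(x_2/x_1)^{\theta_1}}{x_1^{\theta_3}x_2^{\theta_2}(x_1x_2)^{j+\theta_4}},$$
where
$$\begin{aligned}
H={}&\Big(\frac{q^2t}{T^2}\Big)^j\frac{(q/t,T/t,T,TXY,TXY/t,qXY/t)_j\,(TX^2,TY^2)_{2j}}{(q,qX^2,qY^2,qY/X,qX/Y,qXY)_j\,(TXY,TXY/t)_{2j}}\\
&\times\Big(\frac qT\Big)^{\theta_2}\frac{(q^jT,q^{2j}TY^2,q^jTXY,qY/X)_{\theta_2}}{(q,q^{j+1}Y^2,q^{2j}TXY,q^{j+1}Y/X)_{\theta_2}}\\
&\times\Big(\frac qT\Big)^{\theta_3}\frac{(q^jT,q^{2j}TX^2,tX/Y,q^{1-\theta_2}X/(tY),q^jTXY,q^{2j+\theta_2+1}TXY/t)_{\theta_3}}{(q,q^{j+1}X^2,q^{j+1}X/Y,q^{-\theta_2}X/Y,q^{2j+1}TXY/t,q^{2j+\theta_2}TXY)_{\theta_3}}.
\end{aligned}$$

**Theorem 3** (Conjectures 6.1 and 6.2 of [HNS]). *For generic $\lambda$,*
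$$Ef^{B_2}=tT^{1/2}(s_1+s_2+s_1^{-1}+s_2^{-1})\,f^{B_2}.$$
*If $t,T$ are generic and $\lambda$ is a dominant weight of $B_2$, integral or half-integral, then $f^{B_2}$ is the Macdonald polynomial $P_\lambda(x;q,t,T)$.*

(Conjecture 6.2 as printed repeats the factor $x^\lambda$, which is already part of $f^{B_2}$. It is to be counted once.)

Coefficient by coefficient, all three theorems are identities of rational functions. They therefore also hold with $q$ and the multiplicative parameters as indeterminates.

## 3. Results quoted from the literature

For a partition $\mu$ with at most $n$ parts, let $P^*_\mu(x;a)$ be Okounkov's monic $BC_n$ interpolation polynomial. It is denoted $\bar P^{*(n)}_\mu(x;q,t,q^a)$ in [R1]. In (I)–(IV) the parameters are generic, $\lambda$ and $\mu$ are partitions, $y=\alpha+\rho+\lambda$ and $\eta=\alpha+\rho+\mu$. The survey [Ko] uses the same normalization.

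**(I) Vanishing and tableau formula** ([Ok]; for $\psi$ see [Ma, Ch. VI, §§6–7]). We have $P^*_\mu(q^y;\alpha)=0$ unless $\mu\subseteq\lambda$, and $P^*_\mu(q^\eta;\alpha)\ne0$. Moreover
$$P_\mu^*(x;a)=\sum_\theta\psi(\theta;\mu)\prod_{i\le m}\ \prod_{j=\mu_i^{(m-1)}}^{\mu_i^{(m)}-1}\big(x_m+x_m^{-1}-q^{a+j+(m-i)\tau}-q^{-a-j-(m-i)\tau}\big),$$
summed over those $\theta$ for which the rows $\mu^{(m)}$ interlace.

**(II) Binomial formula** [Ok]. With $E_\lambda=P_\lambda(q^{a+\rho})$,
$$P_\lambda(x)=\sum_{\mu\subseteq\lambda}\frac{E_\lambda}{E_\mu}\,\frac{P^*_\mu(q^y;\alpha)}{P^*_\mu(q^\eta;\alpha)}\,P^*_\mu(x;a).$$

**(III) Evaluation formula** [vD, Sa].
$$E_\lambda=Z(\lambda;\alpha+\rho)\prod_i[\rho_i+2\alpha,\ \rho_i+a+b,\ \rho_i+a+c,\ \rho_i+a+d]_{\lambda_i}.$$

For a finite list $U$ of complex numbers, define the operator $D(U)=D_n(U)$ by
$$D(U)F(z)=\sum_{\sigma\in\{\pm1\}^n}A_\sigma(z)\prod_i\prod_{u\in U}[z_i+\sigma_iu]\;F(z+\sigma/2),$$
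$$A_\sigma(z)=\prod_i\frac1{[2\sigma_iz_i]}\prod_{i<j}\frac{[\tau+\sigma_iz_i+\sigma_jz_j]}{[\sigma_iz_i+\sigma_jz_j]}.$$
We write $A_+$ for $A_{(1,\dots,1)}$.

**(IV) Difference equation** [R1, §3]. For all $u$,
$$D(u,\alpha)\,P^*_\mu(q^z;\alpha+\tfrac12)=\prod_i[\eta_i+u]\;P_\mu^*(q^z;\alpha).$$

**(V) Bailey's transformation** [GR, (III.28)]. For $b_7=-k$ with $k\in\mathbb N$ and $\sum b_r=3A+2$, put
$$V(A;b_1,\dots,b_7)=\sum_{j=0}^k\frac{[A+2j]}{[A]}\,\frac{[A,b_1,\dots,b_7]_j}{[1,1+A-b_1,\dots,1+A-b_7]_j}={}_{10}W_9(q^A;q^{b_1},\dots,q^{b_7};q,q).$$
With $A'=1+2A-b_1-b_2-b_3$ and $b_r'=b_r+A'-A$,
$$V(A;b_1,\dots,b_7)=\frac{[1+A,\,1+A-b_4-b_5,\,1+A'-b_4,\,1+A'-b_5]_k}{[1+A',\,1+A'-b_4-b_5,\,1+A-b_4,\,1+A-b_5]_k}\,V(A';b_1',b_2',b_3',b_4,\dots,b_7).$$

## 4. Difference equations for the pattern sums

Define two functions on $\eta+\mathbb Z^n$ by
$$B(\eta+\kappa;\eta)=\sum_KW(K;\eta),\qquad G_e(\eta+\kappa;\eta)=\sum_KW_e(K;\eta),$$
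where $K$ runs over the patterns with top row $\kappa$. Both vanish for $\kappa\notin\mathbb N^n$ and equal $1$ at $\kappa=0$. In this section $\eta$ and $\tau$ are generic, and $h=1-\tau$.

Call a list $U=(u_1,u_2,\dots)$ *admissible* if it has two entries, or four entries with sum zero. Put $\chi(U)=\prod_{r>1}[u_1+u_r]$.

### A rational identity

For $y\in\mathbb C^n$, $w\in\mathbb C^m$ and $U$ of even length, put
$$\Phi_{n,m}(y;w|U)=\sum_{\sigma\in\{\pm1\}^n}\prod_i\frac{\prod_{u\in U}[u+\sigma_iy_i]\ \prod_j[\sigma_iy_i-h/2\pm w_j]}{[2\sigma_iy_i]}\prod_{i<j}\frac{[h+\sigma_iy_i+\sigma_jy_j]}{[\sigma_iy_i+\sigma_jy_j]}.$$
In particular $\Phi_{0,m}=1$.

**Lemma 4.** *If $U$ is admissible, then*
$$\Phi_{n,n-1}(y;w|U)=(-1)^{n-1}\chi(U)\,\Phi_{n-1,n}(w;y\,|\,h/2-U).$$

*Proof.* The function $\Phi_{n,m}$ is invariant under signed permutations of $y$, and of $w$. The product $M(y)\Phi_{n,m}$ is an anti-invariant Laurent polynomial in the $q^{y_i}$, hence divisible by $M(y)$. So $\Phi_{n,m}$ is a polynomial in $Y_1=q^{y_1}+q^{-y_1}$.

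Both sides of the lemma have degree at most $n-1$ in $Y_1$. This is clear on the right. On the left, let $q^{-y_1}\to\infty$. If $U$ has two entries, each term is $O(q^{-(n-1)y_1})$. If $U$ has four entries, the coefficient of $q^{-ny_1}$ in a term depends on $\sigma_1$ only through
$$\sigma_1\,q^{-\sigma_1\sum_u u/2}\,q^{\sigma_1(n-1)h/2}\,q^{-\sigma_1(n-1)h/2}=\sigma_1 .$$
These contributions cancel in pairs.

For $n=1$ the left side is therefore constant, and at $y_1=u_1$ it equals $\chi(U)$.

Let $n\ge2$, and set $y_1=w_1+h/2$ in $\Phi_{n,m}$. The terms with $\sigma_1=1$ vanish. For $\sigma_1=-1$ and $i>1$,
$$\frac{[h-y_1+\sigma_iy_i]}{[\sigma_iy_i-y_1]}\,[\sigma_iy_i-h/2\pm w_1]=[y_i\pm(w_1-h/2)],$$
which does not depend on $\sigma_i$. Hence, with a prime denoting omission of the first coordinate,
$$\Phi_{n,m}(y;w|U)=-[h]\prod_u[u-y_1]\prod_{i>1}[y_i\pm(w_1-h/2)]\prod_{j>1}[y_1+h/2\pm w_j]\;\Phi_{n-1,m-1}(y';w'|U).$$
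Since $-w_1=-y_1+h/2$, the same formula and sign invariance give
$$\Phi_{m,n}(w;y|\tfrac h2-U)=-[h]\prod_u[y_1-u]\prod_{j>1}[w_j\pm(y_1+h/2)]\prod_{i>1}[w_1-h/2\pm y_i]\;\Phi_{m-1,n-1}(w';y'|\tfrac h2-U).$$
We have $[u\pm v]=-[v\pm u]$. For $m=n-1$ the two prefactors therefore differ by $(-1)^{2n-3}=-1$. By induction the lemma holds at $y_1=w_1+h/2$. By symmetry it holds at $y_1=h/2+w_j$ and $y_1=h/2-w_j$ for every $j$. These give $2(n-1)\ge n$ distinct values of $Y_1$, which suffices. ∎

### Two intertwining relations

Let $\Gamma(z)=q^{-z(z-1)/4}/(q^z;q)_\infty$. Then $\Gamma(z+1)=[z]\Gamma(z)$, and $1/\Gamma$ vanishes at $0,-1,-2,\dots$. Put
$$\omega_u(z)=\frac{\Gamma(z+u)}{\Gamma(z+1-u)},\qquad \Omega_u(y)=\prod_i\omega_u(y_i).$$
For $\sigma=\pm1$ we have
$$\omega_{u+1/2}(z+\sigma/2)=[z+\sigma u]\,\omega_u(z).\tag{4.1}$$
Regarding $\Omega_u$ as a multiplication operator, we obtain
$$D(U)\,\Omega_{u+1/2}=\Omega_u\,D(U,u).\tag{4.2}$$

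Let $F$ be a function on a generic coset $w^0+\mathbb Z^{n-1}$, supported on $w^0+\mathbb N^{n-1}$. For $y_n$ generic and $y_j\in w_j^0+\tau/2+\mathbb Z$ $(j<n)$, define
$$JF(y)=\prod_{i<j}\omega_\tau(y_i\pm y_j)^{-1}\sum_wM(w)\prod_{i\le n,\ j<n}\omega_{\tau/2}(y_i\pm w_j)\;F(w).$$
If $y_j-w_j-\tau/2=k\in\mathbb Z$, then $\omega_{\tau/2}(y_j-w_j)=\Gamma(\tau+k)/\Gamma(1+k)$, which is zero for $k<0$. So the sum is finite. For $n=1$, $J$ sends a number to the corresponding constant function, and $D_0$ is the identity.

**Lemma 5.** *If $U$ is admissible, then $D_n(U)\,J=\chi(U)\,J\,D_{n-1}(U+\tau/2)$.*

*Proof.* We compare the coefficients of $F(w)$ at a point $y$. Put
$$N(y,w)=M(w)\prod_{i<j}\omega_\tau(y_i\pm y_j)^{-1}\prod_{i,j}\omega_{-h/2}(y_i\pm w_j).$$

On the left, the shift $y\mapsto y+\sigma/2$ multiplies $\omega_\tau(y_i\pm y_j)^{-1}$ by $[h+\sigma_iy_i+\sigma_jy_j]/[\tau+\sigma_iy_i+\sigma_jy_j]$. By (4.1), it turns $\omega_{\tau/2}(y_i\pm w_j)$ into $[\sigma_iy_i-h/2\pm w_j]\,\omega_{-h/2}(y_i\pm w_j)$. So the coefficient is $N(y,w)\,\Phi_{n,n-1}(y;w|U)$.

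In $JD_{n-1}(U+\tau/2)F$, the value $F(w)$ arises from the summation points $\tilde w=w+\sigma/2$, with sign vector $-\sigma$ in $D_{n-1}$. The factors are
$$M(\tilde w)A_{-\sigma}(\tilde w)=(-1)^{n-1}M(w)\prod_j\frac1{[2\sigma_jw_j]}\prod_{j<k}\frac{[h+\sigma_jw_j+\sigma_kw_k]}{[\sigma_jw_j+\sigma_kw_k]},$$
$$\prod_u[\tilde w_j-\sigma_j(u+\tau/2)]=\prod_u[h/2-u+\sigma_jw_j],$$
$$\omega_{\tau/2}(y_i\pm\tilde w_j)=-[\sigma_jw_j-h/2\pm y_i]\,\omega_{-h/2}(y_i\pm w_j).$$
The last minus sign occurs $n(n-1)$ times, an even number. So the coefficient is $(-1)^{n-1}N(y,w)\,\Phi_{n-1,n}(w;y|h/2-U)$. Now apply Lemma 4. ∎

**Proposition 6.** *For all $e$ and $u$, with $v=-e-u$,*
$$D(u)\,B(\cdot\,;\eta+\tfrac12)=A_+(\eta)\prod_i[\eta_i+u]\;B(\cdot\,;\eta),\tag{4.3}$$
$$D(u,v)\,G_{e+1}(\cdot\,;\eta+\tfrac12)=A_+(\eta)\prod_i[\eta_i+u][\eta_i+v]\;G_e(\cdot\,;\eta),\tag{4.4}$$
$$D(\varnothing)\,G_{e+1}(\cdot\,;\eta+\tfrac12)=A_+(\eta)\,G_e(\cdot\,;\eta).\tag{4.5}$$

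*Proof.* By continuity we may take $e$ generic. For a list $S$, put
$$I_S=\prod_{s\in S}\Omega_s\ \ J\ \prod_{s\in S}\Omega_{s+\tau/2}^{-1}.$$
If the concatenated list $(U,S)$ is admissible, then (4.2), Lemma 5 and (4.2) again give
$$D_n(U)\,I_{S+1/2}=\chi(U,S)\,I_S\,D_{n-1}(U+\tau/2).\tag{4.6}$$

Write $\doteq$ for equality up to a nonzero factor independent of $y$. We claim that
$$B(\cdot\,;\eta)\doteq I_{(\eta_n)}B(\cdot\,;\eta^-),\qquad G_e(\cdot\,;\eta)\doteq I_{(\eta_n,\,e-\eta_n)}G_{e-\tau}(\cdot\,;\eta^-).$$
To see this, put $y=\eta+\kappa$ and $w=\eta^-+\nu$. The factor $\omega_{\eta_n}(y_n)$ forces $\kappa_n\ge0$, and the sum in $J$ runs over $0\le\nu_j\le\kappa_j$. Divide the kernel of $I_S$ by its value at $\kappa=0$, $\nu=0$, and use
$$\omega_u(z+k)/\omega_u(z)=[z+u]_k/[z+1-u]_k .$$
The result is (2.1), factor by factor. This proves the claim.

The lists $(u,\eta_n)$ and $(u,v,\eta_n,e-\eta_n)$ are admissible. Also $(u+\tau/2)+(v+\tau/2)=-(e-\tau)$. By (4.6) and induction on $n$, the left sides of (4.3) and (4.4) are constant multiples of $B(\cdot\,;\eta)$ and $G_e(\cdot\,;\eta)$. At $y=\eta$ only $\sigma=(1,\dots,1)$ contributes, and this gives the constants.

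Finally, as $u\to+\infty$ with $u+v=-e$, the ratio $[y_i+\sigma_iu][y_i+\sigma_iv]/([\eta_i+u][\eta_i+v])$ tends to $1$. So (4.4) implies (4.5). ∎

**Lemma 7.** *$G_0(\cdot\,;\eta)$ is the delta function at $\eta$.*

*Proof.* Let $u+v=1$. By (4.4) and (4.5) with $e=-1$, the function $F=G_0(\cdot\,;\eta+\frac12)$ satisfies
$$D(u,v)F=\prod_i[\eta_i+u][\eta_i+v]\;D(\varnothing)F.$$
The delta function at $\eta+\frac12$ satisfies the same equation, because $[\eta_i+1-u][\eta_i+1-v]=[\eta_i+v][\eta_i+u]$.

Evaluate the equation at $y=\eta+\kappa$, with $0\ne\kappa\in\mathbb N^n$. The coefficient of $F(y+\frac12)$ is
$$A_+(y)\Big(\prod_i[y_i+u][y_i+v]-\prod_i[\eta_i+u][\eta_i+v]\Big).$$
As functions of $u$ the two products have different zeros, so this is nonzero for some $u$. All other values of $F$ that occur have smaller $|\kappa|=\sum\kappa_i$. Hence a solution supported on $\eta+\frac12+\mathbb N^n$ is determined by its value at $\eta+\frac12$. ∎

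## 5. Proof of Theorem 1

Every denominator on either side of (2.3) or (2.5) is a nonzero constant depending only on $q$, or a nonconstant function of $\lambda$. By continuity, we may therefore assume in §§5–6 that all parameters are generic.

**Step 1: finiteness.** The indices $K$, $\theta$ and $(r,r')$ number $n(n+1)/2$, $n(n-1)/2$ and $n(n+1)$, for a total of $n(2n+1)$. The corresponding monomial is
$$x^{-\lambda}\,x^\kappa\prod_{i<m}(x_i/x_m)^{\theta_{im}}\prod_{i\le m}x_m^{r_{im}+r'_{im}}.$$
Each $x_i$, and each $x_i/x_m$ with $i<m$, has positive degree in $x_1/x_2,\dots,x_{n-1}/x_n,x_n$. The top row $\kappa$ bounds the rest of $K$. So each monomial occurs finitely often, and its total coefficient is rational in the $q^{\lambda_i/2}$.

**Step 2: regularity and termination.** Let $\lambda$ be a partition. As $\alpha$ and $\tau$ are generic, a bracket can vanish only if its argument is an integer. The only such denominators in $Z$ and $Q_\mu$ are factors $[1]_k$ with $k\ge0$, which are nonzero.

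Consider the factor of $W(K;\eta)$ at level $m$. Write $\kappa,\nu$ temporarily for its two rows, and put $\delta_j=\mu_j-\mu_{j+1}$. Apart from denominators $[1]_k$ with $k\geq0$, the factors with integer arguments are
$$[1+\delta_j]_{\kappa_j-\kappa_{j+1}}\,[-\delta_j]_{\kappa_{j+1}-\nu_j}=(-1)^{\kappa_{j+1}-\nu_j}\big[1+\lambda_j^{(m-1)}-\lambda_{j+1}^{(m)}\big]_{\kappa_j-\nu_j}\qquad(j<m)\tag{5.1}$$
and, if $m\ge2$,
$$[1+\delta_{m-1}]_{\nu_{m-1}}.\tag{5.2}$$
Identity (5.1) holds for complex $\lambda$, and $\kappa_j-\nu_j\ge0$. So every term is regular.

Now suppose that a term is nonzero, and descend from $m=n$. Assume that $\lambda^{(m)}$ is weakly decreasing, as $\lambda^{(n)}=\lambda$ is.

- The arguments on the right of (5.1) run up to $\lambda_j^{(m)}-\lambda^{(m)}_{j+1}\ge0$. They must avoid $0$, so $\lambda_j^{(m-1)}\ge\lambda_{j+1}^{(m)}$. In particular $\lambda^{(m-1)}$ is weakly decreasing.
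- The arguments in (5.2) run up to $\lambda^{(m-1)}_{m-1}-\mu_m\ge\lambda_m^{(m)}-\mu_m\ge0$. Hence $\mu_{m-1}\ge\mu_m$.

The factor $[1+p_n]_{\kappa_n}$ in (2.3) forces $\mu_n\ge0$ in the same way. So $\mu$ is a partition.

Similarly, the factors $[1+\mu_i^{(m-1)}-\mu_{i+1}^{(m)}]_{\theta_{im}}$ of $\psi$ force the rows $\mu^{(m)}$ to interlace. Then $L_{im}\in\mathbb N$, and $[-L_{im}]_r=0$ for $r>L_{im}$. This proves (2.4).

**Step 3: $Q_\mu=P^*_\mu(x;a)$ for partitions $\mu$.** In (I), write $x+x^{-1}-z-z^{-1}=x^{-1}(1-xz)(1-x/z)$. Then apply the $q$-binomial theorem
$$\prod_{j=0}^{L-1}\big(1-zq^{\,j-(L-1)/2}\big)=\sum_r\frac{[-L]_r}{[1]_r}z^r$$
with $L=L_{im}$, once with $z=x_mq^{g_{im}}$ and once with $z=x_mq^{-g_{im}}$. By Step 2, the result is (2.2).

**Step 4: the binomial coefficients.** For partitions $\mu\subseteq\lambda$, with $y=\alpha+\rho+\lambda$ and $\eta=\alpha+\rho+\mu$, we claim that
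$$\frac{\Omega_\alpha(y)\,P^*_\mu(q^y;\alpha)}{\Omega_\alpha(\eta)\,P^*_\mu(q^\eta;\alpha)}=B(y;\eta).\tag{5.3}$$
Consider the following two functions on $\eta+\frac12+\mathbb Z^n$:
$$F_1(z)=\Omega_{\alpha+1/2}(z)\,P_\mu^*(q^z;\alpha+\tfrac12),\qquad F_2(z)=B(z;\eta+\tfrac12).$$
For both, $D(u)F/\prod_i[\eta_i+u]$ is independent of $u$. For $F_1$ this follows from (4.2) and (IV). For $F_2$ it is (4.3), which may be specialized to this $\eta$ by Step 2. So both satisfy
$$\prod_i[\eta_i+v]\,D(u)F=\prod_i[\eta_i+u]\,D(v)F\qquad\text{for all }u,v.$$

Evaluate this at $y=\alpha+\rho+\lambda$, where $\lambda\supsetneq\mu$ is a partition. The coefficient of $F(y+\frac12)$ is nonzero for suitable $u,v$. Indeed $A_+(y)\ne0$, and $\prod_i[y_i+u]/[\eta_i+u]$ has different limits as $u\to+\infty$ and $u\to-\infty$.

The other terms involve $F(\alpha+\frac12+\rho+\lambda')$ with $\lambda'=\lambda+(\sigma-1)/2$. Such a term vanishes, for both functions, unless $\lambda'$ is a partition containing $\mu$:

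- If $\lambda'$ is not weakly decreasing, then $\lambda_i=\lambda_{i+1}$, $\sigma_i=-1$ and $\sigma_{i+1}=1$ for some $i$. So $A_\sigma(y)$ contains the factor $[\tau-y_i+y_{i+1}]=0$.
- If $\lambda'$ is weakly decreasing but does not contain $\mu$, then $F_2=0$ by definition. Also $F_1=0$: by (I) if $\lambda'_n\ge0$, and because of the factor $1/\Gamma(0)$ in $\Omega_{\alpha+1/2}$ if $\lambda_n'=-1$.

By induction on $|\lambda|$, we get $F_1=F_1(\eta+\frac12)F_2$ at all partitions containing $\mu$. Replacing $\alpha+\frac12$ by $\alpha$ gives (5.3).

**Step 5: conclusion.** With $\kappa=\lambda-\mu$, formulas (5.3) and (III) give
$$\frac{P^*_\mu(q^y;\alpha)}{P^*_\mu(q^\eta;\alpha)}=B(y;\eta)\prod_i\frac{[1+p_i]_{\kappa_i}}{[p_i+2\alpha]_{\kappa_i}},$$
$$\frac{E_\lambda}{E_\mu}=Z(\kappa;\eta)\prod_i[p_i+2\alpha,\ p_i+a+b,\ p_i+a+c,\ p_i+a+d]_{\kappa_i}.$$
By Steps 2 and 3 and by (II), the right side of (2.3) equals $P_\lambda=f_\lambda$ for every partition $\lambda$.

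For fixed $\beta$, the coefficients of $x^{-\lambda+\beta}$ on the two sides are thus rational functions of $q^{\lambda/2}$ that are regular and equal at every partition. These points are Zariski dense, so the two rational functions coincide. ∎

## 6. Proof of Theorem 2

Let $\lambda$ and $\mu$ range over one generic coset of $\mathbb Z^n$. Write $y=\alpha+\rho+\lambda$ and $\eta=\alpha+\rho+\mu$. Put
$$\mathcal Z(y)=\prod_i\frac1{\Gamma(2y_i)}\prod_{i<j}\frac{\Gamma(\tau+y_i\pm y_j)}{\Gamma(y_i\pm y_j)},$$
$$\mathcal S(\mu)=\prod_i\Gamma(1+p_i)\Gamma(p_i+a+b)\Gamma(p_i+a+c)\Gamma(p_i+b+c),\qquad p=\mu+\rho .$$
Then
$$Z(\kappa;\eta)=\frac{\mathcal Z(\eta+\kappa)}{\mathcal Z(\eta)},\qquad A_+(\eta)=\frac{\mathcal Z(\eta+\frac12)}{\mathcal Z(\eta)}.\tag{6.1}$$
Define
$$\varphi_d(y)=\frac{f_\lambda(x|a,b,c,d)}{\mathcal S(\lambda)\mathcal Z(y)},\qquad \hat d=a+d-\alpha .$$
Since $\omega_{\hat d}(\eta_i)=\Gamma(p_i+a+d)/\Gamma(p_i+b+c)$, Theorem 1 says that
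$$\varphi_d(y)=\Omega_{\hat d}(y)\sum_\mu\frac{B(y;\eta)}{\mathcal Z(\eta)}\,\frac{Q_\mu(x)}{\mathcal S(\mu)\,\Omega_{\hat d}(\eta)}.$$

Replacing $d$ by $d+1$ adds $\frac12$ to $y$, $\eta$ and $\hat d$. It does not change $Q_\mu$ or $\mathcal S(\mu)$. Apply $D(\varnothing)$ in the variable $y$ to the resulting formula for $\varphi_{d+1}$. By (4.2), (4.3) and (6.1),
$$D(\varnothing)\,\Omega_{\hat d+1/2}\,\frac{B(\cdot\,;\eta+\frac12)}{\mathcal Z(\eta+\frac12)}=\prod_i[\eta_i+\hat d]\ \ \Omega_{\hat d}\,\frac{B(\cdot\,;\eta)}{\mathcal Z(\eta)}.$$
By (4.1), $\Omega_{\hat d+1/2}(\eta+\frac12)=\prod_i[\eta_i+\hat d]\;\Omega_{\hat d}(\eta)$. Therefore
$$D(\varnothing)\,\varphi_{d+1}=\varphi_d.\tag{6.2}$$

In this notation, (2.5) reads
$$\varphi_d(y)=\sum_\mu\frac{G_e(y;\eta)}{\mathcal Z(\eta)}\,\frac{f_\mu(x|a,b,c,d-e)}{\mathcal S(\mu)}.\tag{6.3}$$
For $e=0$ this is Lemma 7. If it holds for $(d+1,e+1)$, apply $D(\varnothing)$. By (6.2), (4.5) and (6.1), it then holds for $(d,e)$.

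So (2.5) holds for $e=0,-1,-2,\dots$. The coefficient of each monomial on its right side is a finite sum and is rational in $q^{e/2}$. Hence (2.5) holds identically in $e$. ∎

**The rule from $B_n$ to $D_n$.** Let $\iota=\pi\sqrt{-1}/\log q$, so that $q^\iota=-1$. Take
$$(a,b,c,d)=(\iota,\ \tfrac12,\ \tfrac12-\iota,\ e),\qquad T=q^e .$$
The multiplicative parameters are $(-1,q^{1/2},-q^{1/2},T)$, which is type $B_n$. Replacing $d$ by $d-e=0$ gives type $D_n$. Here $\alpha=e/2$.

From $[z][z+\iota]=q^{-\iota/2}[2z]$ and $[z][z-\iota]=q^{\iota/2}[2z]$, the four factorials in (2.5) multiply to $[1+2p_i]_{2\kappa_i}$. Thus
$$f^{B_n}_\lambda(x)=\sum_K\prod_i[1-e+2\eta_i]_{2\kappa_i}\;Z(\kappa;\eta)\,W_e(K;\eta)\;f_\mu^{D_n}(x),\qquad \eta=\tfrac e2+\rho+\mu.\tag{6.4}$$

## 7. Proof of Theorem 3

Take $n=2$ and the parameters of (6.4), and write $f_\lambda$ for the left side of (6.4). The four coefficients of $E$ sum to $1+t+tT+t^2T$, its eigenvalue on constants. Hence
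$$E=tT^{1/2}\mathcal D+1+t+tT+t^2T .$$
So $f_\lambda$ is an eigenfunction of $E$ with the stated eigenvalue. Since $E$ is invariant under $x\mapsto x^{-1}$, the first assertion will follow from
$$f^{B_2}(x)=f_\lambda(x^{-1}).\tag{7.1}$$

**Step 1: the $D_2$ function.** Put $z_1=x_1/x_2$ and $z_2=x_1x_2$. At $T=1$, the operator $E$ is the product, over $z=z_1,z_2$, of
$$\frac{1-tz}{1-z}\,T_{q,z}+\frac{t-z}{1-z}\,T_{q,z}^{-1}.$$
The series $z^{-m/2}\sum c_kz^k$ is an eigenfunction of this operator, with eigenvalue $q^{-m/2}+tq^{m/2}$, exactly when
$$\frac{c_k}{c_{k-1}}=\frac qt\,\frac{(1-tq^{k-1})(1-q^{k-1-m})}{(1-q^k)(1-q^{k-m}/t)}.$$
Therefore
$$f_\mu^{D_2}=x^{-\mu}\sum_{\theta_1,\theta_4}\gamma_{\theta_1}(q^{\mu_2-\mu_1}/t)\,\gamma_{\theta_4}(q^{-\mu_1-\mu_2}/t)\,z_1^{\theta_1}z_2^{\theta_4}.$$
In $f^{B_2}$ put $k=j+\theta_3$ and $l=j+\theta_2$. This gives
$$f^{B_2}(x^{-1})=\sum_{k,l\ge0}H_{kl}\,f^{D_2}_{\lambda-(k,l)}(x),\qquad H_{kl}=\sum_{j=0}^{\min(k,l)}H(j,l-j,k-j).$$
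Let $C_{kl}$ be the coefficient of $f^{D_2}_{\lambda-(k,l)}$ in (6.4). We must show that $C_{kl}=H_{kl}$.

Fix $k,l$, and put
$$\xi=\eta_1+\eta_2,\qquad \zeta=\eta_1-\eta_2,\qquad w=e-\tau-\xi-k-l .$$
Then $X=q^{-\eta_1-k}$, $Y=q^{-\eta_2-l}$ and $R:=TXY/t=q^w$. Define
$$\Delta=\frac{[e,\,1-e+2\eta_1+k]_k\,[e,\,1-e+2\eta_2+l]_l}{[1,\,2\eta_1+k]_k\,[1,\,2\eta_2+l]_l}\cdot\frac{[\tau+\zeta]_k[\tau-\zeta]_l[1-\tau+\zeta]_{k-l}}{[1+\zeta]_k[1-\zeta]_l[\zeta]_{k-l}},$$
$$\Pi(z)=\frac{[z+\tau]_k\,[z+\tau]_l\,[1+z]_{k+l}}{[1+z]_k\,[1+z]_l\,[z+\tau]_{k+l}}.$$

**Step 2: the conjectured coefficient.** Merging consecutive factorials gives
$$\begin{aligned}
H(j,l-j,k-j)={}&\Big(\frac qT\Big)^{k+l}\frac{(T,\,tR,\,q^{1-l}X/(tY))_k\,(T,\,tR)_l\,(qR)_{k+l}}{(qX^2,\,qX/Y,\,q^{-l}X/Y)_k\,(qY^2,\,qY/X)_l\,(tR)_{k+l}}\\
&\times t^j\,\frac{1-Rq^{2j}}{1-R}\,\frac{(R,\,q/t,\,T/t,\,qXY/t,\,q^{-l}X/Y)_j}{(q,\,tR,\,qXY,\,T,\,q^{1-l}X/(tY))_j}\\
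&\times\frac{(TX^2)_{k+j}\,(TY^2)_{l+j}\,(tX/Y)_{k-j}\,(qY/X)_{l-j}}{(qR)_{k+j}\,(qR)_{l+j}\,(q)_{k-j}\,(q)_{l-j}}.
\end{aligned}$$
Apply the identity
$$\frac{(z)_{k-j}}{(q)_{k-j}}=\frac{(z)_k}{(q)_k}\,\frac{(q^{-k})_j}{(q^{1-k}/z)_j}\Big(\frac qz\Big)^j$$
to the factorials of lengths $k-j$ and $l-j$. We obtain
$$H_{kl}=H(0,l,k)\ {}_{10}W_9\big(R;\,q^lTY^2,\,q^kTX^2,\,qXY/t,\,q^{-l},\,q/t,\,T/t,\,q^{-k};\,q,q\big).$$

Next we show that $H(0,l,k)=\Delta\,\Pi(w)$. The factors containing $R$ give $\Pi(w)$. Reversing the order of the factors,
$$\Big(\frac qT\Big)^k\frac{(T,TX^2)_k}{(q,qX^2)_k}=\frac{[e,\,1-e+2\eta_1+k]_k}{[1,\,2\eta_1+k]_k},$$
and similarly for $l$. The remaining factor is
$$\frac{(tX/Y,\,q^{1-l}X/(tY))_k}{(qX/Y,\,q^{-l}X/Y)_k}=\frac{[\tau-\zeta+l-k,\ 1-\tau-\zeta-k]_k}{[1-\zeta+l-k,\ -\zeta-k]_k}=\frac{[\tau-\zeta]_l[1-\tau+\zeta]_{k-l}}{[1-\zeta]_l[\zeta]_{k-l}}\cdot\frac{[\tau+\zeta]_k}{[1+\zeta]_k}.$$
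Thus
$$H_{kl}=\Delta\,\Pi(w)\,V(w;\ e-2\eta_2-l,\ e-2\eta_1-k,\ 1-\tau-\xi-k-l,\ -l,\ 1-\tau,\ e-\tau,\ -k).\tag{7.2}$$

**Step 3: the coefficient from Theorem 2.** A pattern with top row $(k,l)$ has one further entry $j$, with $0\le j\le k$. Substituting in (2.1) gives
$$\sum_KW_e(K;\eta)=W^0\;V(2\eta_1-\tau;\ \xi+l,\ \zeta-l,\ 1-\tau+\zeta,\ e-\tau,\ 1-\tau-e+\xi,\ 2\eta_1+k,\ -k),$$
where the term $j=0$ is
$$W^0=\frac{[2\eta_1,\tau,\xi,e+\zeta]_k}{[1,1-\tau+2\eta_1,1-e+\xi,1+\zeta]_k}\,\frac{[2\eta_2,e,\xi,\tau-\zeta]_l}{[1,1-e+2\eta_2,1-\tau+\xi,1-\zeta]_l}\,\frac{[1-\tau+\xi]_{k+l}[1-\tau+\zeta]_{k-l}}{[\tau+\xi]_{k+l}[\tau+\zeta]_{k-l}}.$$
Apply (V) with the parameters in the order shown. Then $A'=\xi-\tau$ and $(b'_1,b'_2,b'_3)=(2\eta_2+l,\,-l,\,1-\tau)$. The prefactor is
$$\frac{[1-\tau+2\eta_1,\ \tau+\zeta,\ 1-e+\xi,\ e]_k}{[1-\tau+\xi,\ \tau,\ 1-e+2\eta_1,\ e+\zeta]_k}.$$
Multiply this by $W^0$ and by the remaining factor of (6.4), namely
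$$\frac{[1-e+2\eta_1]_{2k}[1-e+2\eta_2]_{2l}}{[2\eta_1]_{2k}[2\eta_2]_{2l}}\cdot\frac{[\tau+\xi]_{k+l}[\tau+\zeta]_{k-l}}{[\xi]_{k+l}[\zeta]_{k-l}}.$$
The product is $\Delta\,\Pi(\xi-\tau)$. After reordering the parameters,
$$C_{kl}=\Delta\,\Pi(\xi-\tau)\,V(\xi-\tau;\ 2\eta_1+k,\ 2\eta_2+l,\ 1-\tau-e+\xi,\ -l,\ 1-\tau,\ e-\tau,\ -k).$$

Apply (V) once more, in the order shown. Now $A'=w$ and
$$(b_1',b_2',b_3')=(e-2\eta_2-l,\ \ e-2\eta_1-k,\ \ 1-\tau-\xi-k-l).$$
The prefactor is
$$\frac{[1-\tau+\xi,\ \xi+l,\ 1+w+l,\ w+\tau]_k}{[1+w,\ w+\tau+l,\ 1-\tau+\xi+l,\ \xi]_k}=\frac{\Pi(w)}{\Pi(\xi-\tau)}.$$
The result is exactly (7.2). Hence $C_{kl}=H_{kl}$, which proves (7.1) and the eigenvalue equation.

**Step 4: dominant weights.** Let $t,T$ be generic and let $\lambda$ be a dominant weight. Each denominator factor in $f^{B_2}$ is either $1-q^i$ with $i\ge1$, or contains a nontrivial monomial in $t$ and $T$. So every term is regular at $\lambda$, and the eigenvalue equation still holds.

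Both $f^{B_2}$ and $P_\lambda(x;q,t,T)$ lie in $x^\lambda\,\mathbb C[[x_2/x_1,1/x_2]]$, have leading coefficient $1$, and satisfy that equation. The operator $E$ is triangular on this space. Its diagonal entry at $x^\mu$ is
$$t^2Tq^{\mu_1}+tTq^{\mu_2}+tq^{-\mu_2}+q^{-\mu_1},$$
and these entries are distinct for distinct weights $\mu$. So the two series are equal. ∎
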